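\documentclass[reqno,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\Aut{{\sf Aut}}
\def\Osh{{\sf Osh}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1\,&#2\\ #3\,&#4 \end{smallmatrix}\right)}

\begin{document}

\title{Explicit wild holomorphic automorphisms of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we exhibit a holomorphic automorphism of $\C^n$, given by elementary functions, which is not a finite composition of overshears and polynomial automorphisms. A second example also escapes the overshears of all locally nilpotent derivations and the shears of all diagonal vector fields.
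\end{abstract}

\maketitle

\section{Introduction}

The modern study of the group $\Aut(\C^n)$ of holomorphic automorphisms of $\C^n$ begins with the work of Anders\'en and Lempert \cite{An,AL} on questions of Rosay and Rudin \cite{RR}. They proved that for $n\ge 2$ the subgroup $\Osh(\C^n)$ generated by overshears and affine maps is dense, and also that it is meagre. So most automorphisms are wild, in the sense that they lie outside $\Osh(\C^n)$. The proof of meagreness counts dimensions of spaces of jets and relies on Baire category, and it gives no way to recognize a particular wild automorphism.

In dimension 2 there are concrete examples, the first being Anders\'en's map $(x_1e^{x_1x_2},x_2e^{-x_1x_2})$. They are explained by the description of $\Osh(\C^2)$ as the amalgamated product of the affine and triangular groups \cite{AR,KK}. This description fails in higher dimension, and Anders\'en's map becomes a composition of shears as soon as a third variable is added. The theorem of Shestakov and Umirbaev \cite{SU} does not provide an example either, since it only rules out decompositions into polynomial shears. The problem of finding a concrete wild automorphism of $\C^n$ for $n\ge3$ is recorded in Kutzschebauch's survey \cite[\S 2]{Ku}, and to our knowledge it has remained open for each such $n$. The recent non-generation theorems of Lin and Zhou \cite{LZ}, for related groups, are again category statements.

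We solve this problem in all dimensions $n\ge 3$. On $\C^3$ our example is
$$
\left(x_1-2x_2\,\frac{e^q-1}{q}-x_3\Bigl(\frac{e^q-1}{q}\Bigr)^2,\;\; x_2+x_3\,\frac{e^q-1}{q},\;\; x_3\right),
\qquad q=x_1x_3+x_2^2 .
$$
It is not a finite composition of overshears and polynomial automorphisms, even at the level of formal power series at the origin. The division by $q$ is essential: with $e^q-1$ in place of $(e^q-1)/q$ the same formula gives a composition of shears. We also obtain a complete cubic vector field whose flow is wild at every non-zero time. Finally we give an explicit automorphism outside a much larger group, which contains the overshears of all locally nilpotent derivations. For $\C^n$, $n \ge 3$, this answers a question of Andrist and Kutzschebauch \cite{AK}.

The idea is the following. The function $(e^q-1)/q$ belongs to the family $(ce^q-1)/q$ of solutions of one system of algebraic differential equations, and all the other members of the family have a pole along the cone $q=0$. For a composition of overshears, infinitesimal deformations of this kind can be singular only along hypersurfaces that are ruled by the lines attached to one of the factors. Because of its vertex, the cone is not such a hypersurface.

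The use of algebraic differential equations to forbid superpositions goes back to Hilbert and Ostrowski \cite{Os}. Our functions do satisfy such equations, and what we use is the singularities of their linearization. We handle these with K\"ahler differentials, in the manner of Johnson, Ax and Rosenlicht \cite{Jo,Ax,Ro}. A linear relative of the principle above is the classical fact that the abelian relations of a web extend across its regular points (see \cite{PP}).

Section \ref{sec:tame} contains the definitions and the statements of the two main theorems.

In Section \ref{sec:lin} we establish the obstruction, which is a purely algebraic statement about a discrete valuation ring with derivations.

The theorems are deduced from it in Section \ref{sec:proof}, and further examples, both wild and tame, are collected in Section \ref{sec:ex}.

\begin{note}
It is also asked in \cite[\S 2]{Ku} whether the Nagata automorphism itself belongs to $\Osh(\C^3)$. We do not settle this. By Proposition \ref{pro:tame} its germ at the origin is a composition of germs of shears, so that an obstruction at the origin such as ours cannot apply to it.
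\end{note}

\section{The tame group of $\C^n$}\label{sec:tame}

Throughout the paper $n\ge3$. We write $x=(x_1,\dots,x_n)$, $x'=(x_1,\dots,x_{n-1})$ and $\partial_i=\partial/\partial x_i$, and we identify vector fields with derivations.

\subsection{Tame and wild automorphisms}\label{sec:strong}

An \textbf{overshear} is an automorphism which, up to a permutation of the variables, has the form
$$x\mapsto \bigl(x',\,e^{a(x')}x_n+b(x')\bigr)$$
with $a,b$ entire. It is a \textbf{shear} if $a=0$. Overshears and affine automorphisms generate the group $\Osh(\C^n)$. We call its elements \textbf{tame}, and the other automorphisms \textbf{wild}.

A formal automorphism is an $n$-tuple of elements of $\C[[x]]$ without constant terms and with invertible linear part. We call it \textbf{elementary} if its components lie in $\C[[x']][x_n]$. An automorphism $F$ of $\C^n$ fixing the origin is \textbf{strongly wild} if its Taylor series at $0$ is not a finite composition of elementary formal automorphisms.

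Such an $F$ lies outside the group generated by $\Osh(\C^n)$, all polynomial automorphisms, and $\Aut(\C^{n-1})\times\{{\rm id}\}$. Indeed, every element of this group can be written $G_m\circ\dots\circ G_1$, where the components of each $G_j$ are polynomial in $x_n$. If the composition fixes $0$, then after inserting translations each $G_j$ fixes $0$, and its Taylor series is elementary.

\subsection{The Nagata family}

Put
$$q=x_1x_3+x_2^2+\sum_{i\ge4}x_i^2,\qquad D=x_3\partial_2-2x_2\partial_1 .$$
We have $Dq=0$. For an entire function $\varphi(t)$, the time-one map of $\varphi(q)D$ is
$$\sigma_\varphi=\bigl(x_1-2x_2\varphi(q)-x_3\varphi(q)^2,\; x_2+x_3\varphi(q),\; x_3,\dots,x_n\bigr).$$
It fixes $0$, has Jacobian determinant $1$, and $\sigma_\varphi\circ\sigma_\chi=\sigma_{\varphi+\chi}$. For $n=3$ and $\varphi(t)=t$ this is the Nagata automorphism. We reserve the letter $\psi$ for the function
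$$\psi(t)=\frac{e^t-1}{t}.$$

\subsection{A larger group}\label{sec:larger}

Let $\G_n\subset\Aut(\C^n)$ be the group generated by
\begin{enumerate}[(a)]
\item the polynomial automorphisms;
\item the time-one maps of the fields $f\Theta$, where $\Theta$ is a locally nilpotent derivation of $\C[x]$ and $f$ is an entire function with $\Theta^2f=0$;
\item the maps $(x_1e^{c_1f},\dots,x_ne^{c_nf})$, where $c_i\in\C$ and $f$ is an entire function killed by the diagonal field $\Theta=\sum c_ix_i\partial_i$.
\end{enumerate}
Each family is closed under inversion. The maps (b) are those considered in \cite{AK}. They include the overshears, and their components are given by the finite sums
\begin{equation}\label{eq:flow}
\sum_{k\ge 0}\frac{h^k}{k!}\,\Theta^k(x_i),\qquad\text{where } h=f\cdot\psi(\Theta f),\quad \Theta^2h=0 .
\end{equation}
The maps (c) generalize Anders\'en's example. Together with the shears they are the ``simple automorphisms'' of \cite{LZ}.

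Now put
$$u=x_1^2-x_3x_2^2,\qquad w=\prod_{i\ge3}x_i(x_i-1),\qquad g=uw-1,\qquad V=x_3x_2\partial_1+x_1\partial_2 .$$
We have $Vg=0$, and the time-one map of $\psi(g)V$ is the automorphism
$$\tau=(Cx_1+x_3Sx_2,\; Sx_1+Cx_2,\; x_3,\dots,x_n),$$
where $C$ and $S$ are the entire functions
$$C=\cosh\bigl(\psi(g)\sqrt{x_3}\bigr),\qquad S=\frac{\sinh\bigl(\psi(g)\sqrt{x_3}\bigr)}{\sqrt{x_3}} .$$

\subsection{Obstructed series and main results}\label{sec:obstructed}

The \textbf{order} of a series $\varphi\in\C[[t]]$ is the supremum $r\in\N\cup\{\infty\}$ of the integers $k$ such that $\varphi,\varphi',\dots,\varphi^{(k-1)}$ are algebraically independent over $\C(t)$. If $r$ is finite, the minimal polynomial of $\varphi^{(r)}$ over $\C(t,\varphi,\dots,\varphi^{(r-1)})$ provides $P\in\C[t,y_0,\dots,y_r]$ with
$$P(t,\varphi,\dots,\varphi^{(r)})=0,\qquad \frac{\partial P}{\partial y_r}(t,\varphi,\dots,\varphi^{(r)})\neq0 .$$
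Given any $P$ with these two properties, we form the \textbf{linearized operator}
$$L_\varphi=\sum_{k=0}^r\frac{\partial P}{\partial y_k}(t,\varphi,\dots,\varphi^{(r)})\,\partial_t^k .$$
Another choice of $P$ only multiplies $L_\varphi$ by a non-zero Laurent series. We say that $\varphi$ is \textbf{obstructed} if $r=\infty$, or if $r<\infty$ and the solutions of $L_\varphi y=0$ in $\C[[t]]$ form a space of dimension less than $r$.

\begin{lem}\label{lem:exp}
Let $\varphi=ae^{\lambda t}+b\in\C[[t]]$, with $\lambda\in\C^*$ and $a,b\in\C(t)$. If $a$ has a pole at $0$, then $\varphi$ is obstructed. In particular $\psi$ and $\psi'$ are obstructed.
\end{lem}

\begin{proof}
The series $\varphi$ is transcendental and satisfies $y'-b'=(\lambda+a'/a)(y-b)$, so it has order $1$. The solutions of the linearized equation are the multiples of $ae^{\lambda t}$, and only the zero multiple lies in $\C[[t]]$. For $\psi$ and $\psi'$ we have $a=1/t$ and $a=(t-1)/t^2$ respectively.
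\end{proof}

We can now state our results.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $\varphi$ be an entire function whose Taylor series at $0$ is obstructed. Then $\sigma_\varphi$ is strongly wild. In particular $\sigma_\psi$ is not a finite composition of overshears and polynomial automorphisms of $\C^n$.
\end{thm}

\begin{thm}\label{thm:large}
For $n\ge3$ the automorphism $\tau$ does not belong to $\G_n$.
\end{thm}

\section{The linearization}\label{sec:lin}

In this section $\O$ is the ring of formal power series at a point of $\C^n$, and $M$ is its field of fractions. We fix a polynomial $\pi\in\C[x]$ which is a prime element of the factorial ring $\O$; later it will be $q$ or $g$. The localization
$$R=\O_{(\pi)}\subset M$$
is a discrete valuation ring with uniformizer $\pi$, and it is stable under the $\partial_i$. A vector field $\xi=\sum\xi^i\partial_i$ with coefficients in $R$ is \textbf{transverse} if $\xi(\pi)$ is a unit of $R$.

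\subsection{Transverse connections}

A \textbf{$\xi$-module} is an $R$-module $Q$ with an additive map $\nabla\colon Q\to Q$ such that $\nabla(a\omega)=\xi(a)\omega+a\nabla\omega$ for $a\in R$ and $\omega\in Q$. It is \textbf{locally finite} if every element lies in a $\nabla$-stable submodule which is finitely generated over $R$. Since $R$ is noetherian, this property passes to $\nabla$-stable submodules, and it clearly passes to quotients.

The next lemma is a variant of the fact that a coherent module with a connection is locally free (see \cite[Proposition 8.8]{Ka}).

\begin{lem}\label{lem:free}
If $\xi$ is transverse, then every locally finite $\xi$-module $Q$ is free over $R$.
\end{lem}

\begin{proof}
Suppose first that $Q$ is finitely generated, and let $T$ be its torsion submodule. If $\pi^k\omega=0$ with $k\ge1$, then
\begin{equation}\label{eq:torsion}
k\pi^{k-1}\xi(\pi)\,\omega+\pi^k\nabla\omega=0 .
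\end{equation}
Multiplying by $\pi$ we see that $\nabla T\subset T$. If $T\ne0$, take $k\ge1$ minimal with $\pi^kT=0$. For $\omega\in T$ the second term of \eqref{eq:torsion} vanishes, and $k\xi(\pi)$ is a unit. So $\pi^{k-1}T=0$, a contradiction. Thus $Q$ is torsion free, hence free.

In general, well-order the elements $\omega_\alpha$ of $Q$, and let $Q_\alpha$ be the smallest $\nabla$-stable submodule containing the $\omega_\beta$ with $\beta<\alpha$. We get an increasing chain which starts at $0$, exhausts $Q$, and is continuous at limit ordinals. Each $Q_{\alpha+1}/Q_\alpha$ is a finitely generated $\xi$-module, hence is free. Lifting bases of all these quotients gives a basis of $Q$.
\end{proof}

\subsection{K\"ahler differentials}

Let $\Omega=\Omega_{M/\C(x)}$ be the $M$-vector space of K\"ahler differentials of the field extension $\C(x)\subset M$, and let $d\colon M\to\Omega$ be the universal derivation. We stress that $d$ is not the exterior derivative. It kills the $x_i$, it satisfies no continuity condition, and for instance $d(e^{x_1})\neq0$. As the characteristic is zero, elements of $M$ that are algebraically independent over $\C(x)$ have linearly independent differentials.

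Each $\partial_i$ is a derivation of $M$ preserving $\C(x)$. So it induces a Lie derivative on $\Omega$ (see \cite{Jo,Ro}), that is, an additive map $\nabla_i\colon\Omega\to\Omega$ such that
$$\nabla_i(a\,db)=\partial_i(a)\,db+a\,d(\partial_ib)\qquad (a,b\in M).$$
An $R$-submodule of $\Omega$ is \textbf{stable} if it is preserved by all the $\nabla_i$. For any $\xi=\sum\xi^i\partial_i$ with coefficients in $R$, a stable submodule is a $\xi$-module for the operator $\nabla_\xi=\sum\xi^i\nabla_i$. Applying $d$ to $\xi(b)=\sum\xi^i\partial_ib$ we find
\begin{equation}\label{eq:commute}
\nabla_\xi(db)=d(\xi b)-\sum_i\partial_i(b)\,d\xi^i .
\end{equation}

\subsection{Towers}

For a subring $A\subset R$, we denote by $A^\natural\subset R$ the ring obtained by inverting those elements of $A$ which are units of $R$, and by $\Omega(A)$ the $R$-submodule of $\Omega$ spanned by $dA$. We have $\Omega(A^\natural)=\Omega(A)$. If $A$ is preserved by the $\partial_i$, then so is $A^\natural$, and $\Omega(A)$ is stable.

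A function $b$ is \textbf{$\xi$-finite} if $b,\xi b,\xi^2b,\dots$ span a finite dimensional vector space over $\C$. A \textbf{tower} is a chain
$$\C[x]^\natural=A_0\subset A_1\subset\dots\subset A_m\subset R$$
of subrings preserved by the $\partial_i$, together with vector fields $\xi_1,\dots,\xi_m$, such that for each $j\ge1$:
\begin{itemize}
\item the coefficients of $\xi_j$ lie in $A_{j-1}$;
\item $A_j=A_{j-1}[\Sigma_j]^\natural$ for some set $\Sigma_j$, possibly infinite, of $\xi_j$-finite elements.
\end{itemize}
The tower is \textbf{transverse} if all the $\xi_j$ are transverse.

\begin{pro}\label{pro:free}
Consider a transverse tower, and stable submodules $N'\subset N\subset\Omega(A_m)$. Then $N/N'$ is a free $R$-module.
\end{pro}

\begin{proof}
Write $\Omega_j=\Omega(A_j)$, so that $\Omega_0=0$. The quotient $\Omega_j/\Omega_{j-1}$ is a $\xi_j$-module, spanned over $R$ by the classes $[db]$ with $b\in\Sigma_j$. Since the coefficients of $\xi_j$ lie in $A_{j-1}$, formula \eqref{eq:commute} gives
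$$\nabla_{\xi_j}[db]=[d(\xi_jb)]\qquad\text{for all } b\in A_j .$$
Hence for $b\in\Sigma_j$ the classes $[d(\xi_j^kb)]$, $k\ge0$, span a finitely generated $R$-module which is preserved by $\nabla_{\xi_j}$. So $\Omega_j/\Omega_{j-1}$ is a locally finite $\xi_j$-module.

Filter $N/N'$ by the images of the modules $N\cap\Omega_j$. The $j$th graded piece is
$$\frac{N\cap\Omega_j}{(N\cap\Omega_{j-1})+(N'\cap\Omega_j)},$$
which as a $\xi_j$-module is a quotient of a submodule of $\Omega_j/\Omega_{j-1}$. It is therefore locally finite, and it is free by Lemma \ref{lem:free}. A finite iterated extension of free modules is free.
\end{proof}

\subsection{The obstruction}

Substituting $\pi$ for $t$ embeds $\C((t))$ in $M$, and the valuation of $c(\pi)$ with respect to $R$ is the order of vanishing of $c(t)$ at $0$.

\begin{pro}\label{pro:obstruction}
Consider a transverse tower, and let $\varphi\in\C[[t]]$. If $\varphi(\pi)\in A_m$, then $\varphi$ is not obstructed.
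\end{pro}

\begin{proof}
Let $r$ be the order of $\varphi$. There is nothing to prove if $r=0$, so assume $r\ge1$. Put $\omega_k=d\bigl(\varphi^{(k)}(\pi)\bigr)$. Since $\partial_i\pi$ is a polynomial it is killed by $d$, and so
\begin{equation}\label{eq:omega}
\nabla_i\omega_k=\partial_i(\pi)\,\omega_{k+1}.
\end{equation}
Some $\partial_i\pi$ is a unit of $R$, because some $\partial_i \pi$ has smaller order than $\pi$ in $\O$. We may assume that it is $\partial_1\pi$. As $\omega_0\in\Omega(A_m)$, it follows from \eqref{eq:omega} that
$$N=\sum_{k\ge0}R\,\omega_k$$
is a stable submodule of $\Omega(A_m)$.

We claim that the $\omega_k$ with $k<r$ are linearly independent over $M$. For $i\ge2$ the derivation $\partial_i-(\partial_i\pi/\partial_1\pi)\partial_1$ kills the field $\C((\pi))$, and sends $x_l$ to $\delta_{il}$ for $l\ge2$. Hence $x_2,\dots,x_n$ are algebraically independent over $\C((\pi))$. So the elements $\pi,x_2,\dots,x_n$ and $\varphi^{(k)}(\pi)$, $k<r$, are algebraically independent over $\C$. Since $\C(x)$ is algebraic over $\C(\pi,x_2,\dots,x_n)$, the $\varphi^{(k)}(\pi)$ with $k<r$ are algebraically independent over $\C(x)$. This proves the claim.

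\smallskip
(i) Suppose that $r=\infty$. Then the $\omega_k$ form a basis of $N$, and we define an $R$-linear map $\rho\colon N\to M$ by
$$\rho(\omega_k)=(-1)^kk!\,\pi^{-k-1}.$$
It is surjective, and $\rho\circ\nabla_i=\partial_i\circ\rho$ by \eqref{eq:omega}. So $\ker\rho$ is stable, and $M$ is a free $R$-module by Proposition \ref{pro:free}. This is absurd, since $\pi M=M$.

\smallskip
(ii) Thus $r$ is finite. Let $\mathcal D=\C((t))[\partial_t]$ and $Q=\mathcal D/\mathcal DL_\varphi$, and let $e_l\in Q$ be the class of $\partial_t^l$. Then $e_0,\dots,e_{r-1}$ is a basis of $Q$ over $\C((t))$. We define
$$\iota\colon Q\to\Omega,\qquad \sum_{k<r}c_k(t)e_k\mapsto\sum_{k<r}c_k(\pi)\,\omega_k .$$
Applying $d$ to the relation $P(\pi,\varphi(\pi),\dots,\varphi^{(r)}(\pi))=0$ gives $\iota(e_r)=\omega_r$. Together with \eqref{eq:omega} this shows that $\nabla_1\iota(e)=\partial_1(\pi)\,\iota(\partial_te)$ for all $e\in Q$. By induction, $\iota(e_l)=\omega_l$ for all $l$.

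In particular $N$ lies in the $M$-span of $\omega_0,\dots,\omega_{r-1}$. By Proposition \ref{pro:free} it is free, hence free of rank at most $r$, hence finitely generated. So the coordinates of the $\omega_l$ in the basis $\omega_0,\dots,\omega_{r-1}$ have valuations bounded from below independently of $l$. The same is then true of the coordinates of the $e_l$ in the basis $e_0,\dots,e_{r-1}$. Therefore
$$\Lambda=\sum_{l\ge0}\C[[t]]\,e_l$$
is a free $\C[[t]]$-module of rank $r$, and it is preserved by $\partial_t$.

A linear differential system with coefficients in $\C[[t]]$ has a fundamental matrix in ${\rm GL}_r(\C[[t]])$. So $\Lambda$ has a basis $\varepsilon_1,\dots,\varepsilon_r$ with $\partial_t\varepsilon_i=0$. Write $e_0=\sum y_i\varepsilon_i$ with $y_i\in\C[[t]]$. Then $e_l=\sum y_i^{(l)}\varepsilon_i$, and $L_\varphi e_0=0$ gives $L_\varphi y_i=0$ for each $i$. The Wronskian of the $y_i$ is non-zero because $e_0,\dots,e_{r-1}$ are independent. We have found $r$ independent solutions in $\C[[t]]$, so $\varphi$ is not obstructed.
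\end{proof}

\begin{rem}
For $\varphi=\psi$ the argument is very short. The differential $\omega=d(\psi(\pi))$ is non-zero and satisfies $\nabla_1\omega=(1-1/\pi)\,\partial_1(\pi)\,\omega$. Hence
$$\nabla_1(\pi^{-k}\omega)=(\pi-k-1)\,\partial_1(\pi)\,\pi^{-k-1}\omega\qquad(k\ge0),$$
so that $N=M\omega$, which is not free over $R$.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

\subsection{The tower of a composition}

We treat two settings at once. In the \emph{formal setting}, functions are elements of $\O=\C[[x]]$ and automorphisms are formal. In the \emph{entire setting}, functions and automorphisms are holomorphic on $\C^n$, and functions are embedded in $\O$ by Taylor expansion. If $F$ is an automorphism and $\Theta$ a polynomial vector field, the pull-back $F^*\Theta$ is defined by
$$(F^*\Theta)(h\circ F)=(\Theta h)\circ F.$$

\begin{lem}\label{lem:tower}
For $j=1,\dots,m$, let $\Theta_j$ be a polynomial vector field, and let $\E_j$ be a ring of $\Theta_j$-finite functions which contains $\C[x]$ and is preserved by the $\partial_i$. Let $G_j$ be an automorphism with components in $\E_j$. Put $F_0={\rm id}$ and $F_j=G_j\circ F_{j-1}$. Then for any choice of $\pi$ there is a tower, with vector fields $\xi_j=F_{j-1}^*\Theta_j$, such that $A_m$ contains the components of $F_m$.
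\end{lem}

\begin{proof}
Assume that $A_{j-1}$ has been constructed and contains the components $f_1,\dots,f_n$ of $F_{j-1}$. Let $J$ be the Jacobian matrix of $F_{j-1}$. Its entries lie in $A_{j-1}$, and $\det J$ is a unit of $\O$, hence of $A_{j-1}$. If $\Theta_j=\sum\theta^l\partial_l$, the vector of coefficients of $\xi_j$ is $J^{-1}(\theta^l\circ F_{j-1})_l$. So these coefficients lie in $A_{j-1}$.

The set $\Sigma_j=\{h\circ F_{j-1};\;h\in\E_j\}$ consists of $\xi_j$-finite elements and contains the components of $F_j$. The chain rule
$$\partial_i(h\circ F_{j-1})=\sum_l\partial_i(f_l)\cdot(\partial_lh)\circ F_{j-1}$$
shows that $A_{j-1}[\Sigma_j]$ is preserved by the $\partial_i$. We take $A_j=A_{j-1}[\Sigma_j]^\natural$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove a slightly more general statement.

\begin{pro}\label{pro:criterion}
Let $F=(f_1,\dots,f_n)$ be an automorphism fixing $0$ such that $f_2=x_2+x_3\varphi(q)$, where $\varphi$ is obstructed. Then $F$ is strongly wild.
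\end{pro}

\begin{proof}
The quadratic form $q$ is non-degenerate and $n\ge3$, so $q$ is an irreducible homogeneous polynomial. Looking at terms of lowest degree, we see that it is irreducible, hence prime, in $\O=\C[[x]]$. We take $\pi=q$.

Suppose that $F=G_m\circ\dots\circ G_1$ with $G_j$ elementary. We apply Lemma \ref{lem:tower} in the formal setting, with $\Theta_j=\partial_n$ and $\E_j=\C[[x']][x_n]$. Each $\xi_j$ has coefficients in $\O$ and does not vanish at $0$, being the pull-back of $\partial_n$ by a formal automorphism. Since $q$ is non-degenerate, $\xi_j(q)$ has a non-zero linear part. So $\xi_j(q)$ is not divisible by $q$, and the tower is transverse.

Now $x_3$ is a unit of $R$, so $\varphi(q)=(f_2-x_2)/x_3$ lies in $A_m$. This contradicts Proposition \ref{pro:obstruction}.
\end{proof}

Theorem \ref{thm:main} follows, its last assertion coming from Lemma \ref{lem:exp} and \S\ref{sec:strong}.

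\subsection{Proof of Theorem \ref{thm:large}}

Let us call a non-zero polynomial vector field \textbf{basic} if it is diagonal, or if it is locally nilpotent and its zero set has codimension at least $2$. For such a field $\Theta$, let $\E(\Theta)$ be the set of $\Theta$-finite entire functions.

\begin{lem}\label{lem:basic}
The set $\E(\Theta)$ is a ring which contains $\C[x]$ and is preserved by the $\partial_i$. Each generator of $\G_n$ listed in \S\ref{sec:larger} has its components in $\E(\Theta)$ for some basic $\Theta$.
\end{lem}

\begin{proof}
By the Leibniz rule $\E(\Theta)$ is a ring, and it contains the $x_i$. Choose finite dimensional $\Theta$-stable subspaces $W,W'\subset\C[x]$ such that $W$ contains the coordinates and $W'\supset\partial_iW$. The derivations $\eta$ of $\C[x]$ with $\eta W\subset W'$ form a finite dimensional space $U$, which contains $\partial_i$ and is preserved by $[\Theta,\cdot\,]$. Let $h\in\E(\Theta)$. The identity
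$$\Theta(\eta b)=[\Theta,\eta]b+\eta(\Theta b)$$
shows that the finite dimensional space spanned by the $\eta(\Theta^kh)$, with $\eta\in U$ and $k\ge0$, is $\Theta$-stable. Hence $\partial_ih\in\E(\Theta)$.

For generators of type (a), and for the identity, any basic field will do. The components of a generator of type (c) are eigenfunctions of the corresponding diagonal field. For type (b), write $\Theta=a\Theta_0$, where $a$ is the greatest common divisor of the coefficients of $\Theta$. It is a standard fact that when a non-zero derivation $a\Theta_0$ of $\C[x]$ is locally nilpotent, then $\Theta_0$ is locally nilpotent and $\Theta_0a=0$ (see \cite[Chapter 1]{Fr}). So $\Theta_0$ is basic, $f\Theta=(af)\Theta_0$ and $\Theta_0^2(af)=0$. Formula \eqref{eq:flow}, applied to $af$ and $\Theta_0$, shows that the components lie in $\E(\Theta_0)$.
\end{proof}

Consider the hypersurface $H=\{g=0\}$. On $H$ we have $(x_1\partial_1+x_2\partial_2)g=2uw=2$, so the gradient of $g$ vanishes nowhere on $H$. The coordinates $x_3,\dots,x_n$ make $H$ a locally trivial bundle over
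$$B=(\C\smallsetminus\{0,1\})^{n-2}.$$
The fibers are the conics $x_1^2-x_3x_2^2=1/w$, and each of them is identified with $\C^*$ by the function $\zeta=x_1+\sqrt{x_3}\,x_2$. In particular $H$ is a connected manifold. The field $V$ is tangent to the fibers, with $V\zeta=\sqrt{x_3}\,\zeta$.

\begin{lem}\label{lem:nottangent}
If $\Theta$ is basic and $F\in\Aut(\C^n)$, then $\xi=F^*\Theta$ is not everywhere tangent to $H$.
\end{lem}

\begin{proof}
Suppose it is. The field $\xi$ is complete and its flow preserves $H$. By Picard's theorem every holomorphic map $\C\to B$ is constant, so the flow preserves each fiber of $H\to B$. A complete holomorphic vector field on $\C^*$ is a constant multiple of $\zeta\partial_\zeta$. Hence $\xi=\lambda V$ on $H$, for some holomorphic function $\lambda$ on $B$.

If $\lambda=0$, then $\Theta$ vanishes on the closed hypersurface $F(H)$. So $\Theta$ is diagonal and $F(H)$ is a hyperplane. Then $H\simeq\C^{n-1}$ maps onto $B$, which contradicts Picard's theorem. Thus $\lambda$ is not identically zero.

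The periods of $\xi$ at a point $p$, that is, the times at which the flow fixes $p$, are the periods of $\Theta$ at $F(p)$. At a point of $H$ where $\lambda\ne0$ they form the infinite cyclic group
$$\{s\in\C;\; e^{s\lambda\sqrt{x_3}}=1\},$$
and this group determines $\lambda^2x_3$. If $\Theta$ is locally nilpotent, its flow is polynomial in time, so its groups of periods are $0$ or $\C$, a contradiction. If $\Theta$ is diagonal, its group of periods at a point depends only on which coordinates of the point vanish. Then $\lambda^2x_3$ takes finitely many values on $B$, so it is a non-zero constant. This is impossible, because $x_3$ has no holomorphic square root on $B$.
\end{proof}

Assume now that $\tau=G_m\circ\dots\circ G_1$, where the $G_j$ are generators of $\G_n$. Choose basic fields $\Theta_j$ as in Lemma \ref{lem:basic}, and put $\xi_j=F_{j-1}^*\Theta_j$ as in Lemma \ref{lem:tower}. By Lemma \ref{lem:nottangent} and the connectedness of $H$, there is a point $p\in H$ at which $x_1$ and all the $\xi_j(g)$ are non-zero. Let $\O$ be the ring of formal power series at $p$. The polynomial $\pi=g$ is prime in $\O$, as its gradient at $p$ is non-zero. Lemma \ref{lem:tower} gives a tower, which is transverse by the choice of $p$, and whose last ring $A_m$ contains the components $f_i$ of $\tau$.

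Since $u(p)\ne0$, the ring $A_m$ contains
$$C=\frac{x_1f_1-x_3x_2f_2}{u}\qquad\text{and}\qquad S=\frac{x_1f_2-x_2f_1}{u}.$$
Using $C^2-x_3S^2=1$ we compute
$$C\,\partial_1S-S\,\partial_1C=\psi'(g)\,\partial_1g=2x_1w\,\psi'(g).$$
As $x_1w$ does not vanish at $p$, we get $\psi'(g)\in A_m$. But $\psi'$ is obstructed by Lemma \ref{lem:exp}, which contradicts Proposition \ref{pro:obstruction}. This proves Theorem \ref{thm:large}.

\medskip

Andrist and Kutzschebauch \cite{AK} ask, in the setting of affine manifolds, whether the group generated by the maps of type (b) is meagre. For $\C^n$ we obtain a positive answer.

\begin{cor}
For $n\ge3$ the group $\G_n$ is meagre in $\Aut(\C^n)$.
\end{cor}

\begin{proof}
With the compact-open topology, $\Aut(\C^n)$ is a Polish group. For each $k$, the pairs $(\Theta,f)$ with $\deg\Theta\le k$, $\Theta^kx_i=0$ for all $i$, and $\Theta^2f=0$ form a Polish space, on which the map \eqref{eq:flow} is continuous. The generators of types (a) and (c) are likewise covered by countably many continuous images of Polish spaces. So $\G_n$ is an analytic (Suslin) set, and it has the Baire property \cite[21.6]{Ke}. By Pettis' theorem \cite[9.9]{Ke}, a non-meagre subgroup with the Baire property is open, hence closed. But $\G_n$ is dense by \cite{AL} and proper by Theorem \ref{thm:large}.
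\end{proof}

\section{Examples of wild and tame automorphisms}\label{sec:ex}

\subsection{The case of the Nagata family}

Besides $\psi$, Theorem \ref{thm:main} applies to the following entire functions.
\begin{itemize}
\item The function $\sin t/t$ has order $1$ and satisfies $(ty'+y)^2+t^2y^2=1$. The solutions of the linearized equation are the multiples of $\cos t/t$.
\item The function $\cos\sqrt t$ has order $1$ and satisfies $4ty'^2+y^2=1$. The solutions of the linearized equation are the multiples of $\sin\sqrt t$.
\item The function $1/\Gamma(t)$ has infinite order, by H\"older's theorem that $\Gamma$ satisfies no algebraic differential equation.
\end{itemize}
In all these cases, and for $\psi$, the map $\sigma_\varphi$ restricts to a diffeomorphism of $\mathbb R^n$. Taking Taylor series, we see that this diffeomorphism is not a finite composition of affine maps and overshears of class $C^\infty$.

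The next proposition shows that for functions of the form $ae^{\lambda t}+b$ the condition of Lemma \ref{lem:exp} is exactly what makes $\sigma_\varphi$ strongly wild. Its proof adapts the commutator trick of Smith \cite{Sm}, without adding a variable.

\begin{pro}\label{pro:tame}
Let $\varphi=\sum a_ke^{\lambda_kt}$ be a finite sum, with $\lambda_k\in\C$.
\begin{enumerate}[$(i)$]
\item If the $a_k$ are constants, then $\sigma_\varphi$ is a finite composition of shears.
\item If the $a_k$ are rational functions without pole at $0$, then the germ of $\sigma_\varphi$ at $0$ is a finite composition of germs of shears fixing $0$.
\end{enumerate}
\end{pro}

\begin{proof}
Write $v=x_1x_3$ and $x''=(x_4,\dots,x_n)$. For a function $h$ of $(v,x_2,x'')$ put
$$T_h=(e^{-h}x_1,\,x_2,\,e^hx_3,\,x'').$$
We have $T_h\circ T_{k}=T_{h+k}$. If $h$ does not depend on $v$, then $T_h$ is a composition of four shears, by the identity
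$$\mat{a}{0}{0}{1/a}=\mat{1}{0}{1/a-1}{1}\mat{1}{1}{0}{1}\mat{1}{0}{a-1}{1}\mat{1}{-1/a}{0}{1}.$$
If $E$ is the shear that adds a function $k(v,x'')$ to $x_2$, then $E^{-1}\circ T_h\circ E=T_{h\circ E}$. So $T_h$ is also a composition of shears when $h$ is a function of $x_2+k(v,x'')$. (In particular this holds for $T_v=T_{x_2+v}\circ T_{-x_2}$, which is Anders\'en's map with extra variables.) Finally, for a constant $c$ the linear map $\sigma_c$ is a composition of two shears, and a direct computation gives
\begin{equation}\label{eq:conj}
T_{h(q)}^{-1}\circ\sigma_c\circ T_{h(q)}=\sigma_{ce^h}
\end{equation}
for any function $h(t)$. By additivity it is enough to treat $\varphi=ae^{\lambda t}$.

$(i)$ We have $\lambda q=\lambda(x_2+v)+\lambda(q-v-x_2)$, and the last term does not depend on $v$. So $T_{\lambda q}$ is a composition of shears, and we conclude by \eqref{eq:conj}.

$(ii)$ All the above holds for germs. By additivity we may assume that $a(0)\ne0$, so that $a/a(0)$ is a product of factors $(1-t/c)^{\pm1}$ with $c\in\C^*$. In view of $(i)$ and \eqref{eq:conj}, it suffices to decompose $T_h$ for $h=\log(1-q/c)$. Let $\kappa$ be a germ of square root of $c-q+x_2^2$; it depends only on $(v,x'')$. Then
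$$h=\log\frac{\kappa+x_2}{\kappa(0)}+\log\frac{\kappa-x_2}{\kappa(0)},$$
and the two terms are functions of $x_2+(\kappa-\kappa(0))$ and of $x_2-(\kappa-\kappa(0))$ respectively.
\end{proof}

\subsection{The case of polynomial vector fields}

Anders\'en's example is the time-one map of a complete cubic vector field of divergence zero. Wild automorphisms of this kind exist in every dimension. Consider
$$X=D+q\,(x_3\partial_3-x_1\partial_1).$$
This field is cubic, has divergence zero, and kills $q$. With $\varphi_s(t)=(e^{st}-1)/t$, differentiation with respect to $s$ shows that its flow at time $s\in\C$ is
$$\Bigl(e^{-sq}\bigl(x_1-2x_2\varphi_s(q)-x_3\varphi_s(q)^2\bigr),\;\; x_2+x_3\varphi_s(q),\;\; e^{sq}x_3,\;\; x_4,\dots,x_n\Bigr).$$
Lemma \ref{lem:exp} and Proposition \ref{pro:criterion} give the following.

\begin{cor}
For $n\ge3$ the field $X$ is complete, and its flow at every time $s\ne0$ is strongly wild.
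\end{cor}

\end{document}
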